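\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumitem}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\re}{\operatorname{Re}}
\allowdisplaybreaks

\begin{document}

\title[Lacunary sums without Diophantine conditions]{The limit theory of lacunary sums without Diophantine conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 42A55, 60F17; Secondary 60F05, 60F15, 11D45}
\keywords{Lacunary sums, invariance principle, random time change, law of the iterated logarithm}

\begin{abstract}
The classical limit theorems hold for sums $\sum f(n_kx)$ only under arithmetic assumptions on $(n_k)_{k\ge1}$. We determine what happens when these are dropped. Let $f$ have bounded variation, and suppose only that each dyadic interval contains $\mathcal O(N^\alpha)$ of the integers $n_1,\dots,n_N$, for some $\alpha<1/2$. We prove that, up to a power-saving error, the partial sums are a Wiener process run with an \emph{independent} random clock, and that the clock is their Littlewood--Paley square function. The exponent $1/2$ is optimal. For cosine sums with gaps $1+ck^{-\alpha}$ and $\alpha<2/3$, a range extending well past the point where Erd\H os's central limit theorem breaks down, all limit laws are mixtures of centered infinitely divisible laws. For Hadamard gap sequences we solve two inverse problems. The limit laws are rigid, and we characterize them up to a Gaussian summand. The law of the iterated logarithm is not: under the Diophantine condition of Aistleitner, Fr\"uhwirth and Prochno, the possible limsup functions are exactly the bounded measurable functions which are at least $\|f\|_2$.
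\end{abstract}

\maketitle

\section{Introduction and main results}

Let $(n_k)_{k\ge1}$ be a strictly increasing sequence of positive integers, and let $f$ be a real function with
\begin{equation}\label{f}
f(x+1)=f(x),\qquad \int_0^1f(x)\,dx=0,\qquad \textup{Var}_{[0,1]}f<\infty .
\end{equation}
We regard $S_N(x)=\sum_{k\le N}f(n_kx)$ as a random variable on $[0,1]$ with Lebesgue measure $\lambda$. For $f(x)=\cos2\pi x$, Salem and Zygmund \cite{SZ} proved the central limit theorem (CLT) under the Hadamard gap condition
\begin{equation}\label{had}
n_{k+1}/n_k\ge q>1 .
\end{equation}
Erd\H os \cite{E} showed that it suffices to assume
\begin{equation}\label{erd}
n_{k+1}/n_k\ge1+ck^{-\alpha},\qquad c>0,
\end{equation}
with $\alpha<1/2$, and that $\alpha=1/2$ does not suffice. At this critical exponent Berkes \cite{B91} found a large family of non-Gaussian limit laws.

For other functions even \eqref{had} is not enough. In the example of Erd\H os and Fortet (see \cite{K}), where $n_k=2^k-1$ and $f(x)=\cos2\pi x+\cos4\pi x$, the limit law is a Gaussian with the random variance $2\cos^2\pi x$. The usual remedy, which goes back to Gaposhkin \cite{G}, is to bound
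\[
L(N,a,b,c)=\#\{1\le k,\ell\le N:\ an_k-bn_\ell=c\}
\]
for all fixed positive integers $a\ne b$, uniformly in $c\ge0$. Aistleitner and Berkes \cite{AB} proved that the bound $o(N)$ gives the CLT. Aistleitner \cite{A} proved that $\mathcal O(N/(\log N)^{1+\varepsilon})$ gives the law of the iterated logarithm (LIL) with the constant $\|f\|_2$. Aistleitner, Fr\"uhwirth and Prochno \cite{AFP} then showed that under
\begin{equation}\label{dio}
L(N,a,b,c)=\mathcal O\left(\frac{N}{(\log N)^{1-\varepsilon}}\right)
\end{equation}
the limsup in the LIL can exceed any given multiple of $\|f\|_2$. Particular sequences with a non-constant limsup are studied in \cite{A2,FM}, and \cite{ABT} surveys the subject.

These results say when arithmetic is harmless, and give examples where it is not. The question behind them is what a lacunary sum looks like in general. Martingale approximation \cite{B75,BP,PS} represents $S_N$ as a Wiener process stopped at a random time. This by itself says little, because every centered law of finite variance has such a representation; Diophantine conditions serve to make the time almost deterministic. Our main theorem says that without any such condition the time can be made \emph{independent} of the Wiener process. No gap condition is needed either. We only assume
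\begin{equation}\label{count}
\sup_{s>0}\#\{k\le N:\ s\le n_k<2s\}=\mathcal O(N^\alpha),
\end{equation}
which follows from \eqref{erd}, but also allows long runs of consecutive integers.

Write $e(x)=e^{2\pi\ii x}$. For a real function $g\in L^2[0,1]$ of mean zero let
\[
\V[g](x)=2\int_{\mathbb R}\Big|\sum_{2^s\le m<2^{s+1}}\hat g(m)e(mx)\Big|^2ds
\]
be its (squared) Littlewood--Paley function, and put $V_N=\V[S_N]$. If $f$ is a trigonometric polynomial, then with $w(t)=\max(1-|\log_2t|,0)$ we have
\begin{equation}\label{VN}
V_N(x)=2\sum_{a,b\ge1}\hat f(a)\overline{\hat f(b)}\sum_{k,\ell\le N}w\Big(\frac{an_k}{bn_\ell}\Big)\,e\big((an_k-bn_\ell)x\big).
\end{equation}
Thus the Fourier coefficients of $V_N$ are weighted versions of the numbers $L(N,a,b,c)$.

\begin{thm}\label{th1}
Assume \eqref{f}, and assume \eqref{count} with $0\le\alpha<1/2$. Let $\delta=(1-2\alpha)/50$. For every $N$ there exist, on a common probability space, a uniformly distributed $x\in[0,1]$, a standard Wiener process $W$, and random variables $0\le\tau_1\le\dots\le\tau_N$, such that
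\begin{enumerate}[label=(\roman*)]
\item $W$ is independent of $(\tau_1,\dots,\tau_N)$, and
\item with probability $1-\mathcal O(N^{-\delta})$,
\[
\max_{n\le N}|S_n(x)-W(\tau_n)|\le N^{1/2-\delta}\qquad\text{and}\qquad\max_{n\le N}|\tau_n-V_n(x)|\le N^{1-\delta}.
\]
\end{enumerate}
For $\alpha=1/2$ it is in general impossible to have (i) together with $S_N-W(\tau_N)=o(\sqrt N)$ in probability.
\end{thm}

So the only effect of arithmetic is a change of the clock, and for this only equations with two terms matter. In particular, for every real $\xi$,
\begin{equation}\label{cf}
\int_0^1e^{\ii\xi S_N/\sqrt N}dx-\int_0^1e^{-\xi^2V_N/(2N)}dx\to0 .
\end{equation}
Hence $S_N/\sqrt N$ converges in distribution along a subsequence if and only if $V_N/N$ does. The limit is then $\sqrt VZ$, where $V$ is the limit of $V_N/N$ and $Z$ is an independent standard Gaussian. The finite horizon in Theorem \ref{th1} cannot be avoided: in the Erd\H os--Fortet example $\lim V_N/N$ determines $x$ up to sign, and with it all the sums $S_n$.

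By a \emph{limit law} we always mean a limit in distribution of $S_N/\sqrt N$ along a subsequence. Our second result shows that cosine sums retain the limit behavior of conditionally independent random variables beyond Erd\H os's threshold.

\begin{thm}\label{th2}
Let $f(x)=\cos2\pi x$, and assume \eqref{erd} with $\alpha<2/3$. Then every limit law is a mixture of centered infinitely divisible laws. More precisely, its characteristic function is
\[
\E\exp\int_{\mathbb R}\frac{e^{\ii\xi u}-1-\ii\xi u}{u^2}\,d\kappa(u),
\]
where $\kappa$ is a random measure of total mass at most $1/2$.
\end{thm}

We do not know whether $2/3$ is optimal. Returning to Hadamard gaps, we can now ask which kinds of limit behavior actually occur. Let $\mathcal W$ be the class of distributions, under Haar measure, of real functions with an absolutely convergent Fourier series on a compact \emph{connected} abelian group.

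\begin{thm}\label{th3}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Under \eqref{f} and \eqref{had}, every limit law is the law of $\sqrt VZ$ for some $V\ge0$ with distribution in $\mathcal W$.
\item If $V$ has a distribution in $\mathcal W$ and the constant $C$ is sufficiently large, then the law of $\sqrt{V+C}\,Z$ is a limit law for some trigonometric polynomial $f$ and some sequence satisfying \eqref{had}.
\end{enumerate}
\end{thm}

In particular the support of the random variance is a compact interval. For instance, the mixture $\frac12\mathcal N(0,1)+\frac12\mathcal N(0,2)$ never occurs. In the LIL there is no obstruction of this kind.

\begin{thm}\label{th4}
Let $\varepsilon\in(0,1)$, and let $\Lambda$ be a measurable function on $[0,1]$. The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item There are a function $f$ as in \eqref{f} with $\|f\|_2=1$, and a sequence satisfying \eqref{had} and \eqref{dio}, such that
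\[
\limsup_{N\to\infty}\frac{|S_N(x)|}{\sqrt{2N\log\log N}}=\Lambda(x)\qquad\text{a.e.}
\]
\item $\Lambda$ is essentially bounded, and $\Lambda\ge1$ a.e.
\end{enumerate}
In (i), $f$ can be taken to be a trigonometric polynomial.
\end{thm}

This contains the theorem of \cite{AFP}. It also shows that there is no zero--one law: for a lacunary sum obeying the classical CLT, the set of $x$ for which the classical LIL holds can be any measurable set, up to a null set.

The heuristic behind Theorems \ref{th1} and \ref{th2} is as follows. The clock is built from at least $N$ characters $e(mx)$, but by sampling it can be computed accurately from only about $N^\alpha$ of them. Knowing $r$ characters gives information on only about $r$ dyadic scales of $x$, whatever their arithmetic relations may be. Each scale carries at most about $N^\alpha$ terms of the sum. Revealing the whole clock in advance therefore spoils only about $N^{2\alpha}=o(N)$ terms, and the others still form a martingale.

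\section{Ingredients -- Sampling, scales and embedding}

We write $\|g\|_A=\sum_m|\hat g(m)|$, and $f_H$ for the $H$-th partial sum of the Fourier series of $f$. Recall that $\hat f(h)\ll1/|h|$. The notation $X\lesssim Y$ means $X\le N^{o(1)}Y$. We shall use repeatedly that $g\mapsto\V[g](x)^{1/2}$ satisfies the triangle inequality, and that
\[
\int_0^1\V[g]\,dx=\|g\|_2^2,\qquad \V[g]\le\|g\|_A^2 .
\]
The Fej\'er kernel $K_T(y)=\sum_{|m|<T}(1-|m|/T)e(my)$ is a probability density on $\mathbb R/\mathbb Z$. If $\eta$ has this density, then
\begin{equation}\label{fejer}
\E|e(m\eta)-1|^2\le2|m|/T .
\end{equation}

\begin{lemma}\label{max}
For functions $g_1,\dots,g_N$ put $\|(g_n)\|_*=\big\|\max_n\big(|g_n|+\V[g_n]^{1/2}\big)\big\|_2$. For $1\le H\le N$ and $\mathcal R\subset\{1,\dots,N\}$,
\[
\Big\|\Big(\sum_{k\le n,\,k\in\mathcal R}f_H(n_kx)\Big)\Big\|_*\lesssim\sqrt{\#\mathcal R},\qquad
\Big\|\Big(\sum_{k\le n}(f-f_H)(n_kx)\Big)\Big\|_*\lesssim\sqrt{N/H}.
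\]
\end{lemma}

\begin{proof}
Let $I\subset\{1,\dots,N\}$. Treating each frequency of $f_H$ separately gives $\|\sum_{k\in I}f_H(n_kx)\|_2\lesssim\sqrt{\#I}$. The solutions of $an_k=bn_\ell$ are $(a,b)=t(n_\ell,n_k)/\gcd(n_k,n_\ell)$ with $t\in\mathbb Z$. Summing $1/(ab)$ over those with $ab>H^2$ we get
\begin{equation}\label{gcd}
\Big\|\sum_{k\in I}(f-f_H)(n_kx)\Big\|_2^2\ll\frac1H\sum_{k,\ell\in I}\frac{\gcd(n_k,n_\ell)}{\sqrt{n_kn_\ell}} .
\end{equation}
By a theorem of Dyer and Harman \cite{DH}, the last sum is $\mathcal O_\gamma((\#I)^{1+\gamma})$ for every $\gamma>0$ and any distinct integers $n_k$. We conclude by the Rademacher--Menshov argument: $\{1,\dots,n\}$ is a union of $\mathcal O(\log N)$ dyadic intervals, so the square of each maximum is at most $\mathcal O(\log N)$ times the sum of the corresponding squares over all dyadic intervals.
\end{proof}

The next lemma is an instance of Maurey's empirical method \cite{Pi}.

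\begin{lemma}\label{sample}
Let $d\neq0$ be a real trigonometric polynomial of mean zero, let $K\in\mathbb N$ and $u>0$. There is a sum $A$ of $K$ terms $K^{-1}\|d\|_A\cos2\pi(mx+\varphi)$, with $m\in\mathbb N$, such that
\[
\lambda(|d-A|>u)\le2\exp\big(-Ku^2/(2\|d\|_A^2)\big).
\]
\end{lemma}

\begin{proof}
The function $d$ is a convex combination of functions $\|d\|_A\cos2\pi(mx+\varphi)$. Average $K$ independent samples, apply Hoeffding's inequality for each $x$, and use Fubini's theorem.
\end{proof}

For a set $\mathcal M$ of integers let
\[
\Sigma(\mathcal M,Q)=\Big\{\sum_{m\in\mathcal M}h_mm:\ h_m\in\mathbb Z,\ |h_m|\le Q\Big\}.
\]
The following counting argument is familiar from the mesh condition for Sidon sets.

\begin{lemma}\label{scales}
If $\#\mathcal M\le r$, then $\Sigma(\mathcal M,Q)$ meets only $\mathcal O(r\log(2rQ))$ of the intervals $[2^u,2^{u+1})$, $u\in\mathbb Z$.
\end{lemma}

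\begin{proof}
If it meets $2s-1$ of them, it contains $s$ positive numbers, each more than twice the previous one. Their $2^s$ subset sums are distinct and lie in $\Sigma(\mathcal M,sQ)$. Hence $2^s\le(2sQ+1)^r$, which gives the claim.
\end{proof}

\begin{lemma}[Skorokhod embedding]\label{skor}
Let $z$ be a random vector, and let $X_1,\dots,X_J$ be bounded random variables with $\E(X_j\,|\,z,X_1,\dots,X_{j-1})=0$. On an extension of the probability space there are a Wiener process $W$, independent of $z$, and variables $T_j\ge0$, such that $X_1+\dots+X_j=W(T_1+\dots+T_j)$ for all $j$, and
\[
\E\max_{j\le J}\Big|\sum_{i\le j}(T_i-X_i^2)\Big|^2\ll\sum_{j\le J}\E X_j^4 .
\]
\end{lemma}

This is the embedding theorem for martingales \cite[Theorem A.1]{HH}, applied conditionally on $z$. One takes $W$ independent of a copy of $z$, embeds the successive conditional laws of the $X_j$, and glues the result to the original space along $(z,X_1,\dots,X_J)$. The variables $T_j-X_j^2$ are then martingale differences with $\E T_j^2\ll\E X_j^4$, and Doob's inequality gives the estimate.

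\section{Construction of the clock \& Proof of Theorem \ref{th1}}\label{sec_clock}

We may assume that $N$ is large. Put $H=\lfloor N^{(1-2\alpha)/10}\rfloor$, so that $H^{10}N^{2\alpha}\le N$.\\

\underline{Step 1: Blocks.} Classify the indices $k\le N$ by the residue of $\lfloor H^{-1}\log_2n_k\rfloor$ modulo $H$, and discard a class with at most $N/H$ elements. The discarded ranges of $\log_2n_k$ divide the other indices into non-empty blocks $I_1<\dots<I_J$. By \eqref{count} we have $\#I_j\ll H^2N^\alpha$. Let
\[
d_j(x)=\sum_{k\in I_j}f_H(n_kx),\qquad P_j=\min_{k\in I_j}n_k,\qquad R_j=H\max_{k\in I_j}n_k .
\]
The positive frequencies of $d_j$ lie in $[P_j,R_j]$, and
\begin{equation}\label{gap}
P_{j+1}/R_j\ge2^H/H\ge N^{100}.
\end{equation}
Write $\omega_j=\|d_j\|_A$, $\omega=\max_j\omega_j$ and $q_j=d_1^2+\dots+d_j^2$. Then
\begin{equation}\label{sizes}
\omega\lesssim H^2N^\alpha\le\sqrt N/H^3,\qquad\sum_j\omega_j^2\lesssim H^2N^{1+\alpha},\qquad\int_0^1q_J\,dx\lesssim N .
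\end{equation}

\underline{Step 2: The quadratic variation depends on few characters.} Large values of $d_j$ are rare, so many blocks must be inspected to find them. On the other hand, a large value can be detected from few characters. The following sampling balances these two effects.

Consider all pairs $(j,t)$ with $t\in H^{-1}\mathbb N$ and $t\le\omega_j^2$. For each of them Lemma \ref{sample} gives a sum $A_{j,t}$ of $\lceil H^3\omega_j^2/t\rceil$ cosines such that
\begin{equation}\label{Ajt}
\lambda\big(|d_j-A_{j,t}|>\sqrt t/H\big)\le2e^{-H/2}.
\end{equation}
Select each pair independently with probability $H/N$. Let $r$ be the total number of cosines in the selected $A_{j,t}$. By \eqref{sizes}, its expectation is
\[
\ll\frac HN\sum_j\sum_t\frac{H^3\omega_j^2}{t}\lesssim\frac{H^5}N\sum_j\omega_j^2\lesssim H^7N^\alpha .
\]
Define
\[
Y_j^\pm(x)=\frac N{H^2}\,\#\big\{(i,t)\text{ selected}:\ i\le j,\ |d_i(x)|\ge(1\mp2/H)\sqrt t\big\}.
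\]
For fixed $x$ these are partial sums of independent variables. Since $d_i^2\le\omega_i^2$, the mean of $Y_j^\pm(x)$ is $q_j+\mathcal O((q_J+N)/H)$, and its variance is $\mathcal O(Nq_J/H^2)$. We apply Doob's inequality, integrate over $x$, and use Markov's inequality. This shows that there is a selection, fixed from now on, with
\begin{equation}\label{sel}
r\lesssim H^7N^\alpha\qquad\text{and}\qquad\int_0^1\max_j|Y_j^\pm-q_j|\,dx\lesssim N/H\quad\text{for both signs}.
\end{equation}
In particular $r\le N$. Let $\mathcal M$ be the set of frequencies of these $r$ cosines.

Now let $x$ be uniformly distributed. For $m\in\mathcal M$ put $z_m=mx+\eta_m \bmod 1$, where the $\eta_m$ have density $K_{N^{10}}$ and are independent of each other and of $x$. Let $z=(z_m)_{m\in\mathcal M}$, and obtain $\tilde A_{j,t}$ from $A_{j,t}$ by replacing each $mx$ with $z_m$. Set
\[
\Theta_j=\frac N{H^2}\,\#\big\{(i,t)\text{ selected}:\ i\le j,\ |\tilde A_{i,t}|\ge\sqrt t\big\}.
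\]
These are functions of $z$ alone, and $0=\Theta_0\le\dots\le\Theta_J\le N^2$. By \eqref{fejer}, with probability $1-\mathcal O(N^{-5})$ we have $|e(\eta_m)-1|\le N^{-2}$ for all $m$. Together with \eqref{Ajt} this shows that, with probability $1-\mathcal O(N^{-5})$, we have $|\tilde A_{j,t}-d_j(x)|\le2\sqrt t/H$ for all selected pairs. In that case $Y_j^-\le\Theta_j\le Y_j^+$ for all $j$. Since also $q_J\le N^2$, it follows from \eqref{sel} that
\begin{equation}\label{Theta}
\E\max_j|\Theta_j-q_j(x)|\lesssim N/H .
\end{equation}
Let $j(n)$ be the number of blocks contained in $\{1,\dots,n\}$. Our clock is $\tau_n=\Theta_{j(n)}$.\\

\underline{Step 3: Spoiled blocks.} Let $\Sigma=\Sigma(\mathcal M,N^{10})$, and call $I_j$ \emph{spoiled} if $\Sigma$ meets $[N^{-10}P_j,N^{10}R_j]$. By \eqref{gap} and Lemma \ref{scales} there are $\lesssim H^7N^\alpha$ spoiled blocks. They contain
\[
\lesssim H^9N^{2\alpha}\le N/H
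\]
indices. Put $D_j=0$ if $I_j$ is spoiled, and $D_j=d_j$ otherwise. Then \eqref{Theta} gives
\begin{equation}\label{Theta2}
\E\max_j\Big|\Theta_j-\sum_{i\le j}D_i(x)^2\Big|\lesssim N/H .
\end{equation}
The difference $S_n-\sum_{j\le j(n)}D_j$ consists of the contribution of $f-f_H$, that of the discarded and spoiled indices, and a part of a single block. The last of these has $A$-norm $\lesssim\sqrt N/H^3$. So by Lemma \ref{max},
\begin{equation}\label{err}
\Big\|\Big(S_n-\sum_{j\le j(n)}D_j\Big)\Big\|_*\lesssim\sqrt{N/H}.
\end{equation}

\underline{Step 4: A martingale, given the clock.} Let $y_j=x+\eta_j'\bmod1$, where the $\eta'_j$ have densities $K_{N^{10}R_j}$ and are independent of each other and of $(x,z)$. Let $\mathcal F_j$ be the sigma-field generated by $z,y_1,\dots,y_j$. By Bayes' formula, the conditional density of $x$ given $\mathcal F_{j-1}$ is proportional to
\[
\prod_{m\in\mathcal M}K_{N^{10}}(z_m-mx)\prod_{i<j}K_{N^{10}R_i}(y_i-x).
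\]
This is a trigonometric polynomial in $x$. By \eqref{gap}, its frequencies are within distance $P_j/2$ of the symmetric set $\Sigma$. If $I_j$ is not spoiled, none of them has absolute value in $[P_j,R_j]$. Consequently
\[
\E\big(D_j(x)\,\big|\,\mathcal F_{j-1}\big)=0\qquad\text{for all }j .
\]
Thus $X_j=\E(D_j(x)|\mathcal F_j)$ are martingale differences with $|X_j|\le\omega$. Since $D_j(y_j)$ is $\mathcal F_j$-measurable, \eqref{fejer} yields
\begin{equation}\label{XD}
\|X_j-D_j(x)\|_2\le\|D_j(y_j)-D_j(x)\|_2\ll\omega N^{-5}\le N^{-4}.
\end{equation}
Take $W$ and $T_j$ from Lemma \ref{skor}. Then $W$ is independent of $z$, which proves (i). We have $\sum_j\E X_j^4\lesssim\omega^2N\lesssim N^2/H^6$. Combining the lemma with \eqref{Theta2} and \eqref{XD}, we find
\begin{equation}\label{TT}
\E\max_j|T_1+\dots+T_j-\Theta_j|\lesssim N/H .
\end{equation}

\underline{Step 5: Identification of the clock.} By \eqref{gap} we have $\V[D_1+\dots+D_j]=\V[D_1]+\dots+\V[D_j]$. With $b_m=\hat D_j(m)$,
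\[
D_j^2-\V[D_j]=2\sum_{m,m'\ge1}\big(1-w(m/m')\big)b_m\overline{b_{m'}}\,e((m-m')x)+2\re\sum_{m,m'\ge1}b_mb_{m'}e((m+m')x).
\]
The terms with $|m-m'|\le N^{-3}P_j$ have $1-w(m/m')\ll N^{-3}$, so their total over all $j$ is $\mathcal O(1)$. What remains has frequencies of absolute value in $(N^{-3}P_j,2R_j]$. These remainders are therefore orthogonal for different $j$, and their squared norms are at most
\[
\big\|D_j^2-\V[D_j]\big\|_\infty\big\|D_j^2-\V[D_j]\big\|_1\le2\omega^2\|D_j\|_2^2 .
\]
By the Rademacher--Menshov inequality,
\[
\Big\|\max_j\Big|\sum_{i\le j}D_i^2-\V\Big[\sum_{i\le j}D_i\Big]\Big|\Big\|_2\lesssim N/H^3 .
\]
Now use \eqref{Theta2}, \eqref{err}, the inequality $|\V[g+h]-\V[g]|\le\V[h]+2(\V[g]\V[h])^{1/2}$, and the Cauchy--Schwarz inequality. We obtain
\begin{equation}\label{tauV}
\E\max_{n\le N}|\tau_n-V_n(x)|\lesssim N/\sqrt H .
\end{equation}

\underline{Step 6: Conclusion.} By \eqref{err}, \eqref{XD}, \eqref{TT}, \eqref{tauV} and Markov's inequality, outside an event of probability $\lesssim H^{-1/4}$ we have for all $n\le N$
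\[
\Big|S_n-W\Big(\sum_{j\le j(n)}T_j\Big)\Big|\le\frac{\sqrt N}{H^{1/4}},\qquad
\Big|\sum_{j\le j(n)}T_j-\tau_n\Big|\le\frac N{\sqrt H},\qquad|\tau_n-V_n|\le\frac N{H^{1/4}} .
\]
With probability $1-\mathcal O(1/N)$, the oscillation of $W$ on every subinterval of $[0,2N^2]$ of length $N/\sqrt H$ is at most $\sqrt NH^{-1/4}\log N$. Since $H^{1/4}\asymp N^{5\delta/4}$, this proves (ii).

For $\alpha=1/2$ we use blocks of arithmetic progressions, as Erd\H os did. Let $f(x)=\cos2\pi x$, and let $(n_k)$ enumerate the numbers $h4^{j^2}$ with $1\le h\le j$. Then \eqref{erd} and \eqref{count} hold with $\alpha=1/2$. Let $N=J(J+1)/2$. The relations $h_1+h_2=h_3$ give $\int S_N^3\,dx\gg\sum_{j\le J}j^2\gg N^{3/2}$. In a vanishing signed sum of four elements of the sequence, the elements with the same $j$ must cancel among themselves. Hence $\int S_N^4\,dx\ll N^2+\sum_{j\le J}j^3\ll N^2$. So there is a limit law with positive third moment, whereas under (i) the law of $W(\tau_N)$ is symmetric. \qed

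\section{Beyond the Erd\H os gap condition -- Proof of Theorem \ref{th2}}

We may assume $1/2\le\alpha<2/3$. Put $H=\lfloor N^{(2-3\alpha)/10}\rfloor$, and define $I_j,P_j,R_j$ as in Step 1 of Section \ref{sec_clock}. This time we normalize:
\[
d_j(x)=\frac1{\sqrt N}\sum_{k\in I_j}\cos2\pi n_kx,\qquad\sigma_j^2=\frac{\#I_j}{2N}.
\]
Then $\max_j\sigma_j\to0$ and $\|d_j\|_A^2\ll H^4N^{2\alpha-1}$. Let $\mathcal A_j$ denote convolution with the Fej\'er kernel of order $\lceil P_j/N^2\rceil$. By \eqref{erd}, distinct frequencies of $d_j$ differ by at least this order. Therefore
\[
\mathcal A_jd_j=0,\qquad\mathcal A_j(d_j^2)=\sigma_j^2 .
\]
Define a measure of total mass $\sum_j\sigma_j^2\le1/2$ on $\mathbb R$ by $\kappa_x(B)=\sum_j\mathcal A_j\big(d_j^2\,\mathbf 1_B(d_j)\big)(x)$. Fix $\xi$, on which implied constants may depend, and put $h(u)=(e^{\ii\xi u}-1-\ii\xi u)/u^2$. Let
\[
\psi_j=\mathcal A_j(e^{\ii\xi d_j})-1=\mathcal A_j\big(d_j^2h(d_j)\big),\qquad\Psi(x)=\sum_j\psi_j(x)=\int h\,d\kappa_x ,
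\]
and note that $|\psi_j|\le\xi^2\sigma_j^2/2$. We will show that
\begin{equation}\label{levy}
\int_0^1e^{\ii\xi S_N/\sqrt N}dx-\int_0^1e^{\Psi}dx\to0 .
\end{equation}
This suffices. Indeed, the measures of mass at most $1/2$ form a compact metric space in the vague topology, so $\kappa_x$ converges in distribution along a further subsequence, and $h$ is continuous and vanishes at infinity.\\

\underline{Step 1: $e^\Psi$ depends on few characters.} Fix $\gamma\in(0,1)$ and let $N$ be large in terms of $\gamma$. Sample $s=\lceil\gamma^{-2}\rceil$ blocks independently, with probabilities proportional to $\sigma_j^2$. A variance computation shows that for some outcome $j_1,\dots,j_s$,
\[
\Big\|\Psi-\frac{\sum_j\sigma_j^2}s\sum_{i\le s}\sigma_{j_i}^{-2}\psi_{j_i}\Big\|_2\ll\gamma .
\]
Using a smooth cutoff, write $u^2h(u)=-\xi^2u^2/2+\phi(u)+\mathcal O(\gamma u^2)$, where $\phi$ vanishes on $[-\gamma,\gamma]$ and $\phi'(u)\ll|u|$. For each sampled $j$, Lemma \ref{sample} gives a sum $A_j$ of $\mathcal O(H^7N^{2\alpha-1})$ cosines with $|A_j|\le\sqrt N$, and with $|A_j-d_j|\le1/H$ outside a set of measure $2e^{-H/2}$. Outside that set $\phi(A_j)-\phi(d_j)\ll d_j^2/(\gamma H)$, since the left side vanishes unless $|d_j|\ge\gamma/2$. By Jackson's theorem, there is an algebraic polynomial $p$ of degree $\mathcal O(N^3)$ within $N^{-2}$ of $\phi$ on $[-\sqrt N,\sqrt N]$. As $\sigma_j^2\ge1/(2N)$, we get
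\[
\big\|\sigma_j^{-2}\psi_j+\xi^2/2-\sigma_j^{-2}\mathcal A_j\big(p(A_j)\big)\big\|_1\ll\gamma .
\]
Let $\mathcal M$ be the set of frequencies of the sampled $A_j$. We have found a trigonometric polynomial $\Psi^*\ll N^2$, with frequencies in $\Sigma(\mathcal M,\mathcal O(N^3))$, such that $\|\Psi-\Psi^*\|_1\ll\gamma$.

Take a bounded Lipschitz function on $\mathbb C$ which equals $e^z$ for $|z|\le\xi^2$. Approximate it within $1/N$ on the range of $\Psi^*$ by a polynomial in $z,\bar z$ of degree $\mathcal O(N^3)$, and substitute $\Psi^*$. The result is a trigonometric polynomial $Y$ with frequencies in $\Sigma=\Sigma(\mathcal M,N^{10})$, and
\[
\|Y\|_\infty\ll1,\qquad\|Y-e^\Psi\|_1\ll\gamma .
\]
Define spoiled blocks as before. By Lemma \ref{scales} they contain $\lesssim H^9N^{3\alpha-1}\le N/H$ indices.\\

\underline{Step 2: A product argument.} We adapt the method of Salem and Zygmund. Let $Z_j$ be the product of $\exp(\ii\xi d_i-\psi_i)$ over the unspoiled $i\le j$. Then $Z_0=1$, $Z_j\ll1$, and the derivative satisfies $Z_j'\ll NR_j$. The discarded and spoiled indices change $S_N/\sqrt N$ by $o(1)$ in $L^2$, and the spoiled blocks change $\Psi$ by $o(1)$ uniformly. Hence
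\[
\int_0^1e^{\ii\xi S_N/\sqrt N}dx=\int_0^1Z_Je^\Psi dx+o(1)=\int_0^1Z_JY\,dx+\mathcal O(\gamma).
\]
For unspoiled $j$ we have
\[
Z_j-Z_{j-1}=G_j+\mathcal O\big(\sigma_j^2(|d_j|+\sigma_j^2)\big),\qquad G_j=Z_{j-1}\cdot(1-\mathcal A_j)e^{\ii\xi d_j},
\]
and the error terms have total integral $o(1)$. Split $Y=Y_0+Y_1$, where the frequencies of $Y_0$ are smaller than $N^{-10}P_j$ in absolute value and those of $Y_1$ are larger than $N^{10}R_j$. Both parts are bounded in $L^2$. Since $G_j'\ll NR_j$, we have $\int G_jY_1\,dx\ll N^{-9}$. Since $\mathcal A_j$ is symmetric, \eqref{gap} gives (with $R_0=0$)
\[
\Big|\int_0^1G_jY_0\,dx\Big|\le\|(1-\mathcal A_j)(Z_{j-1}Y_0)\|_2\le\frac{N^2}{P_j}\|(Z_{j-1}Y_0)'\|_2\ll\frac{N^2}{P_j}\Big(NR_{j-1}+\frac{P_j}{N^{10}}\Big)\ll N^{-8}.
\]
Summing over $j$ yields $\int Z_JY\,dx=\int Y\,dx+o(1)=\int e^\Psi dx+\mathcal O(\gamma)$. Letting $\gamma\to0$ proves \eqref{levy}. \qed

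\section{Limit laws under Hadamard gaps -- Proof of Theorem \ref{th3}}

From now on all sequences satisfy \eqref{had}, so Theorem \ref{th1} applies with $\delta=1/50$. Let $V_{N,H}$ be the function \eqref{VN} formed with $f_H$. The GCD sum in \eqref{gcd} is now $\mathcal O(\#I)$, since $\gcd(n_k,n_\ell)\le\min(n_k,n_\ell)$. Hence $\|S_N\|_2^2\ll N$ and
\begin{equation}\label{VH}
\|V_N-V_{N,H}\|_1\ll N/\sqrt H .
\end{equation}
The non-zero terms of $V_{N,H}$ have $|k-\ell|\ll_H1$. Thus
\begin{equation}\label{lip}
\|V_{N+1,H}-V_{N,H}\|_A\ll_H1 .
\end{equation}
Moreover, any collection of terms whose frequencies satisfy $|an_k-bn_\ell|\gg_Hn_k$ has $L^2$-norm $\mathcal O_H(\sqrt N)$, because each frequency occurs among them $\mathcal O_H(1)$ times. We call such terms \emph{oscillating}.

\begin{proof}[Proof of Theorem \ref{th3} (i)]
Let $U_{N,H}$ be the part of $V_{N,H}$ where $|an_k-bn_\ell|<\min(n_k,n_\ell)$. The other terms are oscillating. For given $k\le\ell$ and $b$, at most two values of $a$ occur in $U_{N,H}$, and they are at least $bn_\ell/(2n_k)$. So, uniformly in $H$,
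\[
\|U_{N,H}\|_A\ll\sum_{k\le\ell\le N}\sum_{b\ge1}\frac{n_k}{b^2n_\ell}\ll N .
\]
Letting $H\to\infty$ slowly and using \eqref{VH}, we obtain trigonometric polynomials $u_N$ with $\|u_N\|_A\le C$ and $\|V_N/N-u_N\|_1\to0$.

Write $u_N=\sum_{j\ge1}a_{N,j}e(\nu_{N,j}x)$, with distinct frequencies and with $|a_{N,j}|$ non-increasing in $j$. Then $|a_{N,j}|\le C/j$, so the tails of these series are uniformly small in $L^2$. Pass to a subsequence along which $a_{N,j}\to a_j$ for every $j$, and along which the law of $(\nu_{N,j}x)_{j\ge1}$ converges on $(\mathbb R/\mathbb Z)^{\mathbb N}$. The Fourier transform of the limit measure is the indicator function of the group $\Gamma$ of finitely supported integer vectors $h$ with $\sum_jh_j\nu_{N,j}=0$ for all large $N$ in the subsequence. So the limit is Haar measure on the annihilator $G$ of $\Gamma$. If a non-zero multiple of $h$ lies in $\Gamma$, then so does $h$. Hence the dual of $G$ is torsion-free, and $G$ is connected. It follows that $V_N/N$ converges in distribution to the function $\sum_ja_je(y_j)$ on $G$, where $\sum_j|a_j|\le C$. This function is non-negative since $V_N$ is, and \eqref{cf} completes the proof.
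\end{proof}

Both remaining constructions use sequences of the following shape, a variation on the Erd\H os--Fortet example. Let $f$ be a trigonometric polynomial, $\mathcal D\subset\mathbb N$ a finite set, and $B$ a prime exceeding $\deg f$ and $2\max\mathcal D$. For $m\ge1$ let the $m$-th \emph{group} consist of the numbers
\begin{equation}\label{model}
DB^m+\nu_{m,D},\qquad D\in\mathcal D_m,
\end{equation}
where $\emptyset\ne\mathcal D_m\subset\mathcal D$ and the $\nu_{m,D}$ are integers with $|\nu_{m,D}|\le m$. In increasing order, all these numbers form a sequence satisfying \eqref{had}. For fixed $a,b$, the number $aDB^m-bD'B^{m'}$ is either zero or of exact order $B^{\max(m,m')}$. In the second case the corresponding terms of \eqref{VN} are oscillating, with finitely many exceptions. For $a,b\le\deg f$ the first case means $m=m'$ and $aD=bD'$, and the weight $w$ is then $1-\mathcal O(mB^{-m})$. Hence, up to an error $\mathcal O(\sqrt N)$ in $L^2$,
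\begin{equation}\label{Vmodel}
V_N(x)=2\sum_m\ \sum_{\substack{a,b\ge1,\ D,D'\in\mathcal D_m\\ aD=bD'}}\hat f(a)\overline{\hat f(b)}\,e\big((a\nu_{m,D}-b\nu_{m,D'})x\big),
\end{equation}
where $m$ runs over the groups contained in $\{n_1,\dots,n_N\}$.

\begin{proof}[Proof of Theorem \ref{th3} (ii)]
Realize $V$ as $a_0+\sum_{j\ge1}b_j\re(\ii^{-s_j}\chi_j)$, where the $\chi_j$ are characters of a compact connected abelian group, $s_j\in\{1,2,3,4\}$, $b_j\ge0$ and $\sum b_j<\infty$. Assume $a_0+C>5\sum b_j$. Let $(p_1,p_2,p_3,p_4)=(2,3,5,7)$, $B=17$ and
\[
f(x)=\cos2\pi x+\sum_{s=1}^4\re\big(\ii^se(p_sx)\big).
\]
A group $\{B^m,\ p_sB^m+\nu\}$, said to be of type $(s,\nu)$, contributes $5+\re(\ii^{-s}e(\nu x))$ to \eqref{Vmodel}. In particular, type $(1,0)$ contributes $5$.

We build the sequence in stages $J=1,2,\dots$. By connectedness, $\chi_1,\dots,\chi_J$ generate a free abelian group. Map a basis of it to the integers $T,T^2,\dots$, and let $\nu_j$ be the image of $\chi_j$. As $T\to\infty$, the vector $(e(\nu_jx))_{j\le J}$ converges in distribution to $(\chi_j)_{j\le J}$. Fix $T$ so large that the Prokhorov distance is less than $1/J$. Add groups of type $(1,0)$ until $m\ge\max_j|\nu_j|$. Then use type $(s_j,\nu_j)$ with asymptotic frequency $5b_j/(a_0+C)$ for each $j\le J$, and type $(1,0)$ otherwise. Continue until $V_N/N$ is within $1/J$, in $L^2$, of
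\[
\frac52+\frac5{2(a_0+C)}\sum_{j\le J}b_j\re\big(\ii^{-s_j}e(\nu_jx)\big).
\]
Along the ends of the stages, $V_N/N$ converges in distribution to $\frac52(V+C)/(a_0+C)$. Multiply $f$ by a suitable constant and apply \eqref{cf}.
\end{proof}

\section{A sequence with prescribed limsup \& Its Diophantine equations}\label{sec_seq}

Let $\Lambda\ge1$ be bounded and measurable, extended with period $1$. Put
\[
\beta=1-\varepsilon/2,\qquad v^*(x)=\Lambda(x)^2/(1-\beta)\ge2 .
\]
In \cite{AFP} the variance of the $i$-th block of the sequence is made large on a set of measure about $i^{-1+\varepsilon}$. We keep this idea, but we need to control both the location and the height of the peak. At stage $i$ the variance will have a peak of width $i^{-\beta}$ at a point $x_i$, with height close to the local value of $v^*$. The points $x_i$ sweep the unit interval. Below, $\|y\|$ is the distance from $y$ to the nearest integer.\\

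\underline{Step 1: The function.} Let $d$ be a large even integer, so large in particular that
\[
\theta(x):=4\sqrt{(v^*(x)-1)/(d-1)}\le1/2 .
\]
Choose a set $\mathcal P$ of $d$ primes in an interval $[P,2P]$ with no non-trivial relation $\sum h_pp=0$, $|h_p|\le2d+1$. For large $P$ they can be chosen one at a time, as only $\mathcal O_d(1)$ values are forbidden at each step. In increasing order of $p$, let $\zeta_p$ be alternately $1$ and $\ii$. Define
\[
f(x)=\sqrt{2/d}\,\sum_{p\in\mathcal P}\re\big(\zeta_pe(px)\big),\qquad\text{so that }\|f\|_2=1 .
\]

\underline{Step 2: The sequence.} For $i\ge1$ let $Q_i=\lceil i^\beta\rceil$ and $x_i=i(1+\sqrt5)/2$. Let $\theta_i$ be the mean of $\theta$ over $[x_i-1/Q_i,x_i+1/Q_i]$. Consider the Riesz product
\[
\rho_i(y)=\prod_{p\in\mathcal P}\big(1+\theta_i\re(\zeta_pe(py))\big)=\sum_ar_i(a)e(-ay).
\]
We have $2^{-d}\le\rho_i\le2^d$. By the choice of $\mathcal P$,
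\begin{equation}\label{riesz}
r_i(0)=1,\qquad r_i(p)=\theta_i\overline{\zeta_p}/2,\qquad r_i(-p)=\theta_i\zeta_p/2,\qquad r_i(gp)=0\quad(|g|\ge2).
\end{equation}
Let $\mu_i$ be the probability measure on the integers $|\nu|<Q_i$ given by
\[
\mu_i(\nu)=(Z_iQ_i)^{-1}(1-|\nu|/Q_i)\,\rho_i(\nu x_i).
\]
Then $Z_i\asymp1$ and $\mu_i(\nu)\ll1/Q_i$. With $F_i=K_{Q_i}/Q_i$ we have $F_i(0)=1$, $0\le F_i(y)\le\min(1,(Q_i\|y\|)^{-2})$, and
\begin{equation}\label{phi}
\varphi_i(y):=\sum_\nu\mu_i(\nu)e(\nu y)=\frac1{Z_i}\sum_ar_i(a)F_i(y-ax_i),\qquad Z_i=\sum_ar_i(a)F_i(ax_i).
\end{equation}
In \eqref{model} let each $\mathcal D_m$ be the set of the $2^d$ divisors of $\prod_{p\in\mathcal P}p$. Group $m$ belongs to stage $i$ if $i$ is minimal with $m\le i!$. Thus stage $i$ ends at the index $N_i=2^di!$. We write $i(k)$ for the stage of the index $k$. Choose all $\nu_{m,D}$ independently, with law $\mu_i$ in stage $i$. Since $i(k)=(\log k)^{1+o(1)}$,
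\begin{equation}\label{sumQ}
\sum_{k\le N}1/Q_{i(k)}=N(\log N)^{-\beta+o(1)}.
\end{equation}
For $p\ne p'$ the equation $pD=p'D'$ has $2^{d-2}$ solutions. So the expected contribution to \eqref{Vmodel} of a group in stage $i$ is $2^dv_i(x)$, where
\begin{equation}\label{vi}
v_i(x)=1+\frac1{4d}\sum_{p\ne p'}\zeta_p\overline{\zeta_{p'}}\,\varphi_i(px)\overline{\varphi_i(p'x)}.
\end{equation}
The $v_i$ are uniformly bounded, and $\|v_i-1\|_1\ll1/Q_i$ by \eqref{phi}. Put $\overline V_n=\sum_{k\le n}v_{i(k)}$.

\begin{lemma}\label{random}
Almost surely the sequence satisfies \eqref{dio}, and for every $\gamma>0$,
\begin{equation}\label{Vbar}
\lambda\Big(\max_{n\le N}|V_n-\overline V_n|>\gamma N\Big)\ll_\gamma N^{-1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $a\ne b$, and consider the solutions of $an_k-bn_\ell=c$, where $n_k,n_\ell$ have leading parts $DB^m,D'B^{m'}$. If $aDB^m\ne bD'B^{m'}$, then either $\max(m,m')=\mathcal O(1)$ or $|c|\asymp B^{\max(m,m')}$. Since either index determines the other, there are $\mathcal O(1)$ such solutions, uniformly in $c$.

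If $aDB^m=bD'B^{m'}$, then $k\ne\ell$, and each index is the larger member of at most one such pair. The equation reads $a\nu_{m,D}-b\nu_{m',D'}=c$. Reveal the $\nu$'s in order. Given the earlier ones, the conditional probability that an index in stage $i$ completes a solution is $\mathcal O(1/Q_i)$. By \eqref{sumQ} and Chernoff's bound, for large $N$ the probability of more than $N/(\log N)^{1-\varepsilon}$ such solutions is at most $e^{-\sqrt N}$. Only $\mathcal O(N)$ values of $c$ can occur, so the Borel--Cantelli lemma gives \eqref{dio}.

For fixed $x$, the right side of \eqref{Vmodel} with $N=n$ differs from $\overline V_n$ by $\mathcal O(1)$ plus a sum of $\mathcal O(n)$ independent, bounded, centered variables. The eighth power of the $L^2$-norm of this difference therefore has expectation $\mathcal O(n^4)$. Hence almost surely $\|V_n-\overline V_n\|_2\ll n^{3/4}$. By \eqref{lip}, $V_n-\overline V_n$ has uniformly bounded increments. So \eqref{Vbar} follows from Chebyshev's inequality at $\mathcal O_\gamma(1)$ values of $n$.
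\end{proof}

We fix a sequence with these properties. By \eqref{Vbar}, $V_n=\overline V_n+o(n)$ almost everywhere.

\begin{lemma}\label{peak}
For almost all $x$ we have $\limsup_iv_i(x)\le v^*(x)$, and $v_i(x)\to v^*(x)$ along every sequence of indices with $Q_i\|x-x_i\|\to0$.
\end{lemma}

\begin{proof}
Let $x$ be an irrational Lebesgue point of $\theta$. Inserting \eqref{phi} into \eqref{vi} produces boundedly many products $F_i(px-ax_i)F_i(p'x-a'x_i)$. We have
\[
a'(px-ax_i)-a(p'x-a'x_i)=(a'p-ap')x .
\]
If $a'p\ne ap'$, one of the two arguments is therefore bounded away from $\mathbb Z$, and the product tends to $0$. Otherwise $(a,a')=(gp,gp')$, and by \eqref{riesz} only $g\in\{0,\pm1\}$ matters. As $p$ and $p'$ are coprime, the product is then $\mathcal O((Q_i\|x-gx_i\|)^{-2})$, which tends to $0$ for $g=0$. Passing to subsequences, there are three cases.

If $Q_i\|x-x_i\|$ and $Q_i\|x+x_i\|$ both tend to infinity, then $v_i(x)\to1$.

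If $Q_i\|x-x_i\|$ is bounded, only $g=1$ survives. Moreover $\theta_i\to\theta(x)$, and $Z_i\to1$ because $x$ is irrational. Thus
\[
v_i(x)=1+\frac{\theta(x)^2}{16d}\sum_{p\ne p'}F_i\big(p(x-x_i)\big)F_i\big(p'(x-x_i)\big)+o(1).
\]
This is at most $1+\theta(x)^2(d-1)/16+o(1)=v^*(x)+o(1)$, with equality if $Q_i\|x-x_i\|\to0$.

If $Q_i\|x+x_i\|$ is bounded, only $g=-1$ survives, again $Z_i\to1$, and
\[
v_i(x)\le1+\frac1{16d}\Big(\sum_p\zeta_p^2F_i\big(p\|x+x_i\|\big)\Big)^2+o(1).
\]
The signs $\zeta_p^2$ alternate, and the variation of $F_i$ over a period is bounded by an absolute constant. So the inner sum is bounded by an absolute constant. For sufficiently large $d$ we obtain $\limsup_iv_i(x)\le2\le v^*(x)$.
\end{proof}

\section{The law of the iterated logarithm -- Proof of Theorem \ref{th4}}

Write $\Lambda_S(x)$ for the limsup in Theorem \ref{th4}. Both lower bounds will come from the next lemma, in which $N_i$ is any fixed positive integer multiple of $i!$.

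\begin{lemma}\label{lower}
Assume \eqref{f} and \eqref{had}, and let $u>0$, $0<s<1$. Let $G_I$ be the set of $x$ such that $u\le V_{N_i}(x)/N_i\le\sqrt i$ for at least $I^s$ integers $i\in[0.99I,I]$. If $X$ is measurable and $\lambda(X\setminus G_I)\to0$, then $\Lambda_S^2\ge su$ a.e.\ on $X$.
\end{lemma}

\begin{proof}
Apply Theorem \ref{th1} with $N=N_I$. For these $i$ we have $N_i\ge N^{0.99-o(1)}$, so its two errors are $o(\sqrt{N_i})$ and $o(N_i)$. Outside an event of probability $o(1)$, the condition $x\in G_I$ thus implies that at least $I^s$ of the $i$ satisfy $u-o(1)\le\tau_{N_i}/N_i\le2\sqrt i$.

Condition on a clock with this property. The ratios of consecutive such $\tau_{N_i}$ are $\gg\sqrt I$. By independence, the variables $W(\tau_{N_i})/\sqrt{\tau_{N_i}}$ are jointly Gaussian with variance $1$ and correlations $o(1)$. By Slepian's inequality (comparison with equicorrelated variables), their maximum is at least $\sqrt{(2-o(1))s\log I}$ with probability $1-o(1)$. Also $\log\log N_i\sim\log I$. So for each $\gamma>0$, the set of $x\in X$ with
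\[
S_{N_i}(x)^2\le2(su-\gamma)N_i\log\log N_i\qquad\text{for all }i\ge0.99I
\]
has measure $o(1)$. These sets increase with $I$, and so they are null.
\end{proof}

\underline{Step 1: (i) implies (ii).} The function $\Lambda_S$ is essentially bounded by Philipp's LIL for the discrepancy \cite{Ph} and Koksma's inequality. For fixed $H$, the function $V_{N,H}-N\|f_H\|_2^2$ has $A$-norm $\mathcal O_H(N)$ by \eqref{lip}. Its Fourier coefficients are uniformly $o(N)$: for the terms with $a\ne b$ use \eqref{dio}, and for $a=b$ note that $n_k-n_\ell=c\ne0$ has $\mathcal O(1)$ solutions. Hence its $L^2$-norm is $o(N)$. By \eqref{VH}, $V_N/N\to1$ in $L^1$. Markov's inequality now gives $\lambda(G_I)\to1$ for all $u,s<1$, and Lemma \ref{lower} shows that $\Lambda_S\ge1$ a.e.\\

For the converse we show that the sequence of Section \ref{sec_seq} has $\Lambda_S=\Lambda$ a.e.\\

\underline{Step 2: The lower bound.} Let $u>0$, $s<1-\beta$ and $X=\{v^*>u\}$. Any $I$ consecutive points $x_i$ have discrepancy $\mathcal O(\log I/I)$ modulo $1$. So for large $I$ and every $x$, at least $I^s$ integers $i\in[0.99I,I]$ satisfy $\|x-x_i\|\le I^{-\beta}/\log I$. Since $N_{i-1}/N_i\to0$, we have $V_{N_i}/N_i=v_i+o(1)$ a.e. By Lemma \ref{peak}, almost every $x\in X$ lies in $G_I$ for all large $I$. Lemma \ref{lower}, applied for all rational $u$ and $s$, gives $\Lambda_S^2\ge(1-\beta)v^*=\Lambda^2$ a.e.\\

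\underline{Step 3: The upper bound.} Fix $\gamma>0$ and apply Theorem \ref{th1} with $N=2^r$. By \eqref{lip} there is a constant $C\ge1$ such that $\tau_N\le CN$ outside the exceptional event of the theorem. Let $E$ be the event that $\tau_n>(1+\gamma)n$ for some $n\in(N/2,N]$. We have $|\overline V_n-n|\le\sum_{k\le N}|v_{i(k)}-1|$, so \eqref{sumQ}, \eqref{Vbar} and Markov's inequality give
\[
\mathbb P(E)\le r^{-\beta+o(1)}.
\]
For $t>0$ let $B_t$ be the event that $\max_{s'\le s}W(s')^2>2ts\log r$ for some $s\in[N/2,CN]$. Cover this range by $\mathcal O(\log r)$ intervals whose endpoints have ratio $1+1/\log r$. The reflection principle then gives $\mathbb P(B_t)\le r^{-t+o(1)}$. The events $E$ and $B_t$ are independent, so that
\[
\mathbb P(B_{1+\gamma})+\mathbb P(E\cap B_{1-\beta+\gamma})\le r^{-1-\gamma+o(1)}.
\]
Consequently, outside a set of $x$ of measure at most $r^{-1-\gamma+o(1)}$, we have for all $n\in(N/2,N]$
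\[
\frac{S_n(x)^2}{2n\log\log n}\le\max\Big\{(1+\gamma)^2,\ (1-\beta+\gamma)\frac{V_n(x)}n\Big\}+o(1).
\]
These measures are summable over $r$. By Lemmas \ref{random} and \ref{peak}, $\limsup V_n/n\le v^*$ a.e. Applying the Borel--Cantelli lemma and letting $\gamma\to0$, we obtain
\[
\Lambda_S^2\le\max\{1,(1-\beta)v^*\}=\Lambda^2\qquad\text{a.e.}
\]
This proves Theorem \ref{th4}. \qed

\end{document}
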